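\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\let\phi=\varphi
\let\rho=\varrho
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\bl}{\bigl(}
\newcommand{\br}{\bigr)}

\begin{document}
\title[Finite type-graphs: a short proof]{The chromatic number of finite type-graphs: a~short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{type-graphs, shift graphs, chromatic number, dyadic intervals}
\subjclass[2020]{Primary 05C15, Secondary 05C55}

\begin{abstract}
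In a \emph{finite type-graph} the vertices are the $k$-subsets of $\{1,\dots,n\}$, and two of them are adjacent when they interlace according to a prescribed pattern. Avart, Kay, Reiher, and R\"odl determined the chromatic number of every such graph up to a constant factor, with most of the work going into the upper bound. We give a short and self-contained proof of their theorem. Our colouring rests on the fact that intersecting dyadic intervals are nested. For irreducible patterns with $b\ge 3$ blocks it also allows the constant $2^{(b-2)^2}$ in the upper bound to be replaced by $2^{2b-5}$.
\end{abstract}

\maketitle

\section{Motivation}\label{sec:intro}

This article is about colouring graphs on the $k$-subsets of $[n]=\{1,\dots,n\}$ in which adjacency depends only on how two sets interlace. The order of magnitude of their chromatic numbers was found by Avart, Kay, Reiher, and R\"odl~\cite{AKRR}, and our aim is to give a simpler proof of their result. We start with the terminology needed to state it, which is taken from~\cite{AKRR}.

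\begin{dfn}
Let $X$ and $Y$ be finite sets of real numbers. Run through $X\cup Y$ in increasing order, writing down a $1$ for each point of $X\smallsetminus Y$, a $2$ for each point of $Y\smallsetminus X$, and a $3$ for each point of $X\cap Y$. The resulting word is the \emph{order type} $\tau(X,Y)$. If $|X|=|Y|=k$, it is called a \emph{type} of \emph{width} $k$. A type without ones and twos is \emph{trivial}.
\end{dfn}

For instance, $\tau(\{1,2,4\},\{3,5,6\})=112122$ is a type of width $3$. A word in the digits $1,2,3$ is a type exactly if it has as many ones as twos.

\begin{dfn}
Let $\tau$ be a nontrivial type of width $k\le n$. The \emph{type-graph} $G(n,\tau)$ has vertex set $\binom{[n]}{k}$, and its edges are the pairs $\{X,Y\}$ with $\tau(X,Y)=\tau$.
\end{dfn}

The classical examples are the \emph{shift graphs} $G(n,\sigma_k)$, where $\sigma_k=13\dots32$ has $k-1$ threes. Their edges join $\{h_1,\dots,h_k\}$ to $\{h_2,\dots,h_{k+1}\}$ whenever $h_1<\dots<h_{k+1}$. We write $\log_{(t)}$ for the $t$-th iterate of the binary logarithm, with $\log_{(0)}(n)=n$. In all asymptotic statements the type is fixed and $n\to\infty$. The following result goes back to~\cite{EH}; see~\cite{DLR} for a treatment of the finite case.

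\begin{thm}[Erd\H{o}s and Hajnal]\label{thm:EH}
If $k\ge2$, then $\chi\bl G(n,\sigma_k)\br=(1+o(1))\log_{(k-1)}(n)$.
\end{thm}

We only need the easy lower bound, whose proof is recalled in Section~\ref{sec:lower}. Shift graphs are a standard source of graphs with large chromatic number and no short odd cycles, and more general type-graphs occur in the work of Ne\v{s}et\v{r}il and R\"odl on structural Ramsey theory~\cite{NR}. Avart, \L uczak, and R\"odl~\cite{ALR} studied the chromatic number for general types and proposed the conjecture that was settled in~\cite{AKRR}. It involves one more notion.

\begin{dfn}
A type is \emph{irreducible} if it is nonempty and is not a concatenation of two nonempty types.
\end{dfn}

Cutting a type after each prefix with equally many ones and twos yields its unique \emph{factorisation} into irreducible types. Each irreducible type splits further into \emph{blocks}, as explained in Section~\ref{sec:block}. The type $3$ has one block and all other irreducible types have at least two. Here are the two results that we shall prove.

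\begin{thm}[Avart, Kay, Reiher, and R\"odl]\label{thm:irr}
Every nontrivial irreducible type $\tau$ with width $k$ and $b$ blocks satisfies
\[
(1+o(1))\log_{(b-2)}\bl\tfrac nk\br\le\chi\bl G(n,\tau)\br\le\bl2^{(b-2)^2}+o(1)\br\log_{(b-2)}(n)\,.
\]
\end{thm}

\begin{thm}[Avart, Kay, Reiher, and R\"odl]\label{thm:red}
If $\tau$ is a nontrivial type and $b^*$ is the largest number of blocks in an irreducible factor of $\tau$, then
\[
\chi\bl G(n,\tau)\br=\Theta\bl\log_{(b^*-2)}(n)\br\,.
\]
\end{thm}

The difficulty lies in the upper bound of Theorem~\ref{thm:irr}. In~\cite{AKRR} the type-graph is mapped into an auxiliary graph on monotone sequences, and this graph is coloured recursively. In the recursion, an entry of a sequence is replaced by the highest binary place in which it differs from the first entry, and a reflection takes care of half of the cases. We keep this plan, whose use of binary places is familiar from Theorem~\ref{thm:EH} and from the stepping-up method of Erd\H{o}s, Hajnal, and Rado~\cite{EHR}.

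What we change are the auxiliary graphs and the recursive step. The graphs in~\cite{AKRR} involve strict inequalities. To recover these after each step, the proof given there sets aside a middle class of sequences, sorts the others into exponentially many patterns, and runs a backward induction supported by several lemmas on binary expansions. We use larger graphs in which adjacency is defined by weak inequalities only. Such inequalities survive any nondecreasing map, so nothing has to be recovered. It remains to ensure that adjacent sequences are transformed by the \emph{same} nondecreasing map, and for this it is enough to record one index, namely the place where a sequence leaves a certain dyadic interval. The whole recursive step is Proposition~\ref{prop:step} below. One further observation improves the constant in Theorem~\ref{thm:irr} to $2^{2b-5}$ for $b\ge3$ (Remark~\ref{rem:const}).

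Section~\ref{sec:block} defines the blocks. The two bounds of Theorem~\ref{thm:irr} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, and Theorem~\ref{thm:red} is derived in Section~\ref{sec:red}. The constructions in Sections~\ref{sec:block}, \ref{sec:lower}, and~\ref{sec:red} are those of~\cite{AKRR}. We prove everything we need about them, so that no outside result is assumed.

\section{The block decomposition}\label{sec:block}

For a word $W$, let $\one(W)$ count its ones and threes, and let $\two(W)$ count its twos and threes. An irreducible type other than $3$ starts with a one or with a two, and is accordingly called \emph{primary} or \emph{secondary}.

Let $\tau$ be a primary irreducible type of width $k$. Then
\begin{equation}\label{eq:prefix}
\one(P)>\two(P)\qquad\text{for every nonempty proper prefix $P$ of $\tau$.}
\end{equation}
Indeed, the difference $\one(P)-\two(P)$ equals $1$ after the first digit, changes by at most $1$ with each further digit, and by irreducibility does not vanish before the end of $\tau$.

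The blocks $B_1,B_2,\dots$ of $\tau$ are cut off from left to right until $\tau$ is used up. The block $B_1$ is the initial run of ones, and $B_{i+1}$ is the longest segment directly after $B_i$ with $\two(B_{i+1})=\one(B_i)$. For example, $1131232122$ has the four blocks
\[
11\quad 312\quad 321\quad 22\,,
\]
while every digit of $\sigma_k$ is a block of its own. In terms of the prefixes $P_0=\varnothing$ and $P_i=B_1\cdots B_i$, and the numbers $s_i=\one(P_i)$, these rules say that
\begin{equation}\label{eq:rule}
\text{$P_i$ is the longest prefix of $\tau$ with $\two(P_i)=s_{i-1}$.}
\end{equation}

\begin{fact}\label{fact:blocks}
This procedure is well defined and ends with $P_b=\tau$ for some $b\ge2$. Moreover, $0=s_0<s_1<\dots<s_{b-1}=k$, and hence $\one(B_b)=0$.
\end{fact}

\begin{proof}
The function $\two$ takes all values $0,\dots,k$ on prefixes of $\tau$, so \eqref{eq:rule} can always be applied. The prefix $P_1$ is nonempty and proper. Whenever $P_i$ is nonempty and proper, \eqref{eq:prefix} gives $s_i>\two(P_i)=s_{i-1}$, so that $P_{i+1}$ is longer than $P_i$. Thus we arrive at $P_b=\tau$ for some $b\ge 2$, and then $s_{b-1}=\two(\tau)=k$.
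\end{proof}

If $\tau$ is secondary, exchanging ones and twos produces a primary type $\tau'$, and $\tau$ is by definition cut at the same places as $\tau'$. Since $\tau(X,Y)=\tau$ is equivalent to $\tau(Y,X)=\tau'$, we have $G(n,\tau)=G(n,\tau')$. The upper bound will use only the following property of the blocks.

\begin{lemma}\label{lem:interlace}
Let $\tau$ be primary and irreducible with $b$ blocks. If $X=\{x_1<\dots<x_k\}$ and $Y=\{y_1<\dots<y_k\}$ satisfy $\tau(X,Y)=\tau$, then
\[
x_{s_i}<y_{s_{i-1}+1}\le x_{s_i+1}\le y_{s_i}\qquad\text{for all $i\in[b-2]$.}
\]
\end{lemma}

\begin{proof}
Note that $1\le s_i<k$. By \eqref{eq:rule}, the prefix $P_i$ describes the points of $X\cup Y$ below $y_{s_{i-1}+1}$. Exactly $s_i$ of them belong to $X$, which gives the first two inequalities. The third follows by applying \eqref{eq:prefix} to the prefix that ends with the digit of $y_{s_i}$.
\end{proof}

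\section{The lower bound -- finding shift graphs}\label{sec:lower}

The lower bound is inherited from a shift graph through a homomorphism. With Section~\ref{sec:red} in mind, we keep track of the direction of the edges.

\begin{prop}\label{prop:low}
Let $\tau$ be a nontrivial irreducible type with width $k$ and $b$ blocks, and let $n\ge b$. There is a map $\phi\colon\binom{[n]}{b-1}\to\binom{[kn]}{k}$ such that $\tau(S,T)=\sigma_{b-1}$ implies $\tau\bl\phi(S),\phi(T)\br=\tau$.
\end{prop}

\begin{proof}
Suppose first that $\tau=B_1\cdots B_b$ is primary. Starting from $R_0=\varnothing$, choose finite sets $R_1,\dots,R_b\subseteq(0,1)$ with $\tau(R_i,R_{i-1})=B_i$. This can be done one set at a time: as $|R_{i-1}|=\two(B_i)$, we may match the twos and threes of $B_i$, in order, with the points of $R_{i-1}$ and insert new points for the ones. The points representing ones and threes form $R_i$. In particular $|R_i|=\one(B_i)$, so $R_b=\varnothing$ and $|R_1|+\dots+|R_{b-1}|=k$. Now put
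\[
\phi\bl\{h_1<\dots<h_{b-1}\}\br=(h_1+R_1)\cup\dots\cup(h_{b-1}+R_{b-1})\,.
\]
If $h_1<\dots<h_b$, then the images of $\{h_1,\dots,h_{b-1}\}$ and $\{h_2,\dots,h_b\}$ meet the interval $(h_i,h_i+1)$ in $h_i+R_i$ and $h_i+R_{i-1}$, respectively. Their order type is therefore $B_1\cdots B_b=\tau$. All images are $k$-subsets of $[n]+(R_1\cup\dots\cup R_{b-1})$, a set of at most $kn$ points, which we identify with a subset of $[kn]$ by an increasing map.

If $\tau$ is secondary, take the map $\phi'$ for $\tau'$ and set $\phi(S)=\phi'(n+1-S)$. This works because $\tau(S,T)=\sigma_{b-1}$ implies $\tau(n+1-T,\,n+1-S)=\sigma_{b-1}$.
\end{proof}

Next we recall the standard argument for the lower bound in Theorem~\ref{thm:EH}. Given a proper $r$-colouring of $G(n,\sigma_{j+1})$, label each $j$-set $S$ with the set of colours of its extensions $S\cup\{h\}$, where $\max S<h\le n$. If $\tau(S,T)=\sigma_j$, then the colour of $S\cup T$ occurs in the label of $S$ but not in that of $T$. Hence $\chi\bl G(n,\sigma_j)\br\le2^r$. Since $G(n,\sigma_1)$ is complete, induction gives
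\begin{equation}\label{eq:shift}
\chi\bl G(n,\sigma_j)\br\ge\log_{(j-1)}(n)
\end{equation}
for every $j\ge1$ and all large $n$. Applying Proposition~\ref{prop:low} and \eqref{eq:shift} with $\lfloor n/k\rfloor$ in place of $n$, we obtain $\chi\bl G(n,\tau)\br\ge\log_{(b-2)}\bl\lfloor n/k\rfloor\br$. This proves the lower bound in Theorem~\ref{thm:irr}.

\section{The upper bound -- dyadic colourings}\label{sec:upper}

We turn to the upper bound in Theorem~\ref{thm:irr}, for which we may take $\tau$ to be primary. Adjacent sets then have different minima, so $\chi\bl G(n,\tau)\br\le n$. This settles the case $b=2$, and from now on $d=b-2$ is positive.

\subsection{The auxiliary graphs}

The following graphs are modelled on Lemma~\ref{lem:interlace}.

\begin{dfn}\label{dfn:H}
For $d\ge1$, the vertices of $H_d(n)$ are the \emph{nonconstant} integer sequences $u=(u_0,\dots,u_{2d})$ with $1\le u_0\le\dots\le u_{2d}\le n$. We write $u\to v$ if
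\begin{equation}\label{eq:arc}
u_{2i-1}\le v_{2i-2}\le u_{2i}\le v_{2i-1}\qquad\text{for all $i\in[d]$,}
\end{equation}
and we join $u$ and $v$ if $u\to v$ or $v\to u$.
\end{dfn}

Observe that $u\to v$ implies
\begin{equation}\label{eq:ahead}
u_j\le v_{j-1}\qquad\text{for all $j\in[2d]$.}
\end{equation}
As the vertices are nonconstant, it follows that $H_d(n)$ has no loops.

\begin{fact}\label{fact:hom}
If $\tau$ is primary and irreducible with $d+2$ blocks, then $G(n,\tau)$ admits a homomorphism to $H_d(n)$.
\end{fact}

\begin{proof}
Send $\{x_1<\dots<x_k\}$ to $(x_1,x_{s_1},x_{s_1+1},\dots,x_{s_d},x_{s_d+1})$. This sequence is a vertex of $H_d(n)$ by Fact~\ref{fact:blocks}, and Lemma~\ref{lem:interlace} supplies \eqref{eq:arc}.
\end{proof}

Theorem~\ref{thm:irr} is thus reduced to the next statement.

\begin{thm}\label{thm:H}
For fixed $d\ge1$ we have $\chi\bl H_d(n)\br\le\bl2^{d^2}+o(1)\br\log_{(d)}(n)$.
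\end{thm}

\subsection{Colouring the graphs $H_d(n)$}

Fix $m\ge1$. The \emph{dyadic intervals} are the sets obtained from $[2^m]$ by repeated halving, including $[2^m]$ itself and the singletons. Any two of them that intersect are nested. For $p\le q$ in $[2^m]$, let $D(p,q)$ be the smallest dyadic interval containing $p$ and $q$. If $p<q$, then $p$ lies in its lower half and $q$ in its upper half.

To a vertex $u$ of $H_d(2^m)$ we attach the interval $D(u)=D(u_0,u_2)$. If $u\to v$, then $u_0\le v_0\le u_2$, so $v_0$ belongs to both $D(u)$ and $D(v)$. Consequently,
\begin{equation}\label{eq:nested}
\text{if $u\to v$, then one of $D(u)$ and $D(v)$ contains the other.}
\end{equation}

\begin{lemma}\label{lem:base}
We have $\chi\bl H_1(2^m)\br\le2m$.
\end{lemma}

\begin{proof}
Here $u_0<u_2$, so $D(u)$ has one of the $m$ sizes $2,4,\dots,2^m$. Colour $u$ by this size and by whether $u_1$ lies in the lower or the upper half of $D(u)$. Suppose that $u\to v$ and that the sizes agree. Then $D(u)=D(v)$ by \eqref{eq:nested}. In this interval $u_1\le v_0$ lies in the lower half, whereas $v_1\ge u_2$ lies in the upper half.
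\end{proof}

We now come to the main step.

\begin{prop}\label{prop:step}
If $d\ge2$, then $\chi\bl H_d(2^m)\br\le(4d-4)\,\chi\bl H_{d-1}(m+1)\br$.
\end{prop}

\begin{proof}
Let $V$ be the set of vertices $u$ with $u_{2d}\notin D(u)$. It is the union of the $2d-2$ sets
\[
V_j=\{u: u_{j-1}\in D(u)\text{ and }u_j\notin D(u)\}\,,\qquad 3\le j\le2d\,.
\]
Put $f(p,q)=1+\log_2|D(p,q)|\in[m+1]$ and, for $u\in V$,
\[
\psi(u)=\bl f(u_0,u_2),f(u_0,u_3),\dots,f(u_0,u_{2d})\br\,.
\]
This sequence is nondecreasing, and it is nonconstant because $u_{2d}\notin D(u)$. So it is a vertex of $H_{d-1}(m+1)$. We claim that $\psi$ is a homomorphism on each $V_j$.

Let $u,v\in V_j$ with $u\to v$. By \eqref{eq:arc} and \eqref{eq:ahead} we have $v_0\le u_2\le u_j\le v_{j-1}$. Since $v_0$ and $v_{j-1}$ lie in $D(v)$, we get
\begin{equation}\label{eq:key}
u_j\in D(v)\smallsetminus D(u)\,.
\end{equation}
Now \eqref{eq:nested} forces $D(u)\subseteq D(v)$. For every $i\ge2$ the interval $D(v_0,v_i)\supseteq D(v)$ therefore contains $u_0$. As $u_0\le v_0\le v_i$, this means that $D(v_0,v_i)=D(u_0,v_i)$. Hence the single nondecreasing function $g(q)=f(u_0,q)$, defined for $q\ge u_0$, satisfies both
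\[
\psi(u)=\bl g(u_2),\dots,g(u_{2d})\br\qquad\text{and}\qquad\psi(v)=\bl g(v_2),\dots,g(v_{2d})\br\,.
\]
Applying $g$ to the inequalities \eqref{eq:arc} for $i=2,\dots,d$ gives $\psi(u)\to\psi(v)$, as claimed. Thus $V$ can be properly coloured with $(2d-2)\,\chi\bl H_{d-1}(m+1)\br$ colours.

The remaining vertices are handled by the reflection $p\mapsto\bar p=2^m+1-p$, which permutes the dyadic intervals. Write $\bar u=(\bar u_{2d},\dots,\bar u_0)$. Reading \eqref{eq:arc} backwards shows that $u\to v$ implies $\bar v\to\bar u$. If $u\notin V$, then $D(u)$ contains the whole nonconstant sequence $u$, with $u_0$ in its lower half and $u_2,\dots,u_{2d}$ in its upper half. Since $2d-2\ge2$, it follows that $u_0\notin D(u_{2d-2},u_{2d})$, which says that $\bar u\in V$. So $u\mapsto\bar u$ maps the vertices outside $V$ homomorphically into $V$, and a second palette of the same size completes the colouring.
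\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
With $m=\lceil\log_2n\rceil$, the graph $H_d(n)$ is a subgraph of $H_d(2^m)$. The case $d=1$ follows from Lemma~\ref{lem:base}. For $d\ge2$, Proposition~\ref{prop:step} and induction give
\[
\chi\bl H_d(n)\br\le(4d-4)\bl2^{(d-1)^2}+o(1)\br\log_{(d-1)}(m+1)\,.
\]
It remains to note that $4d-4\le2^{2d-1}$ and $\log_{(d-1)}(m+1)=(1+o(1))\log_{(d)}(n)$.
\end{proof}

Theorem~\ref{thm:irr} is now proved.

\begin{rem}\label{rem:const}
The sets $V_j$ with $j\ge5$ are in fact independent. For if $u\to v$ in such a set, then $u_4\in D(u)$ and $u_0\le v_0\le v_2\le u_4$, whence $D(v)\subseteq D(u)$, contradicting \eqref{eq:key}. Only $V_3$ and $V_4$ need the recursion, so
\[
\chi\bl H_d(2^m)\br\le4\,\chi\bl H_{d-1}(m+1)\br+4d-8\,.
\]
The same induction then yields the constant $2^{2d-1}$ in Theorem~\ref{thm:H}, and hence the constant $2^{2b-5}$ in Theorem~\ref{thm:irr} for all $b\ge3$.
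\end{rem}

\section{Reducible types}\label{sec:red}

It remains to deduce Theorem~\ref{thm:red}. Let $\tau=\rho_1\cdots\rho_t$ be the factorisation of a nontrivial type of width $k$. Suppose that $\rho_i$ has width $k_i$ and $b_i$ blocks, and write $c_0=0$ and $c_i=k_1+\dots+k_i$. As $\tau$ is nontrivial, $b^*=\max_i b_i$ is at least $2$.

For the upper bound, fix $i$ with $b_i=b^*$. The map
\[
\{x_1<\dots<x_k\}\longmapsto\{x_{c_{i-1}+1},\dots,x_{c_i}\}
\]
is a homomorphism from $G(n,\tau)$ to $G(n,\rho_i)$, so Theorem~\ref{thm:irr} gives
\[
\chi\bl G(n,\tau)\br\le\bl2^{(b^*-2)^2}+o(1)\br\log_{(b^*-2)}(n)\,.
\]

For the lower bound, let $n\ge b^*$. For each $i\in[t]$ there is a map $\phi_i\colon\binom{[n]}{b^*-1}\to\binom{[k_in]}{k_i}$ such that $\tau(S,T)=\sigma_{b^*-1}$ implies $\tau\bl\phi_i(S),\phi_i(T)\br=\rho_i$. Indeed, if $\rho_i=3$ we take a constant map, and otherwise we apply the map of Proposition~\ref{prop:low} to the $b_i-1$ smallest elements of $S$. Placing the images side by side, we see that
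\[
S\longmapsto\bigcup_{i\in[t]}\bl c_{i-1}n+\phi_i(S)\br
\]
is a homomorphism from $G(n,\sigma_{b^*-1})$ to $G(kn,\tau)$. By \eqref{eq:shift} it follows that $\chi\bl G(n,\tau)\br\ge\log_{(b^*-2)}\bl\lfloor n/k\rfloor\br$ for all large $n$. Since $k$ is fixed, the two bounds have the same order of magnitude, and Theorem~\ref{thm:red} follows. \qed

\end{document}
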